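# The sharp threshold for compact support in stochastic heat equations with irregular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mytnik and Weinberger proved that the solution of $\partial_tu=\frac12\Delta u+\lambda\mathbf 1_{u>0}+\sqrt u\,\dot W$ has the compact support property. We treat the drift $\lambda u^\beta$ and noise coefficient $u^\gamma$ for all $0\le\beta<1$ and $0<\gamma<1$, where $u^0=\mathbf 1_{u>0}$. If $\beta>4\gamma-3$, every nonnegative solution has the compact support property, and the radius of its support has Gaussian tails and grows at most linearly. If $\beta<4\gamma-3$, the support becomes unbounded instantly. On the line $\beta=4\gamma-3>0$ both behaviours occur, depending on $\lambda$. The compact support theorem holds for general predictable coefficients and uses no duality, comparison or uniqueness.

## 1. Introduction

### Setting

Let $\dot W$ be space-time white noise on $\mathbb R_+\times\mathbb R$. Let $P_t$ be the semigroup of $\frac12\Delta$, with kernel $p_t$. Let $C^+_{tem}$ be the usual space of nonnegative continuous $f$ with $\sup_xe^{-\eta|x|}f(x)<\infty$ for all $\eta>0$. A *solution* of
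$$\partial_tu=\tfrac12\Delta u+b+\sigma\dot W\tag{1}$$
is a continuous adapted $C^+_{tem}$-valued process, on any filtered probability space, with deterministic $u_0$, that satisfies the mild form of (1). Here $b,\sigma$ are predictable random fields with $|b|+|\sigma|\le K(1+u)$.

We use the following standard facts (see [S]).

- The mild form is equivalent to the weak form.
- For $p\ge1$ and $\eta>0$, $\sup_{t\le T,\,x}e^{-\eta|x|}\mathbb E\,u(t,x)^p<\infty$. If $u_0$ is bounded, one may take $\eta=0$.
- Solutions exist if $b,\sigma$ are continuous functions of $u$ of linear growth, with $b(0)\ge0=\sigma(0)$.

**Throughout, $z^0$ means $\mathbf 1_{z>0}$.** Our model equation is
$$\partial_tu=\tfrac12\Delta u+\lambda u^\beta+u^\gamma\dot W,\qquad \lambda>0,\quad 0\le\beta<1,\quad 0<\gamma<1.\tag{2}$$
Put $R_t=\sup\{|x|:u(s,x)>0\text{ for some }s\le t\}$. A solution with compactly supported $u_0$ has the *compact support property* (CSP) if almost surely $R_t<\infty$ for all $t$.

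### Previous results

Without drift, the CSP is due to Iscoe [I] for $\gamma=\frac12$, Shiga [S] for $\gamma<\frac12$, and Mueller and Perkins [MP] for $\gamma<1$. Krylov [K] allowed random operators with linear lower-order terms. Han, Kim and Yi [HKY1, HKY2] treated more general noise coefficients and noncompact initial data.

Drifts dominated by the noise coefficient can be handled by Girsanov's theorem. This is done in [MT], and in [MMR] for Wright–Fisher fronts with $|b(u)|\le C\sqrt{u(1-u)}$. For (2), this domination near zero means $\beta\ge\gamma$.

The best result I know beyond that range is due to Mytnik and Weinberger [MW2]. They prove the CSP for (2) with $(\beta,\gamma)=(0,\frac12)$, with a bound on $\mathbb ER_t$ that grows exponentially in $t$. By comparison they extend it to smaller drifts for which weak uniqueness holds. Their proof uses super-Brownian duality and the uniqueness theorem of [MW1].

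### New results

Set
$$\alpha=\frac1{2-2\gamma},\qquad \kappa=2-\alpha(1-\beta)=\alpha(\beta+3-4\gamma).$$

**Theorem 1.** There are constants $\lambda_0=\lambda_0(\beta,\gamma)\in(0,1]$ and $C=C(\beta,\gamma)$, and an absolute constant $\lambda_1$, with the following properties. Let $u_0\ge0$ be continuous, compactly supported and not identically zero.

**(a)** Suppose $\beta>4\gamma-3$, or $\beta=4\gamma-3>0$ and $\lambda\le\lambda_0$. Then every solution of (2) has the CSP. For all $t,x\ge0$ and all $L>0$ with $\lambda L^\kappa\le\lambda_0$,
$$\mathbb P(R_t>R_0+x)\le C\,(1+L^{-\alpha}\|u_0\|_\infty)^8\exp\Big(\frac{Ct}{L^2}-\frac xL\Big).\tag{3}$$

**(b)** Suppose $\beta<4\gamma-3$, or $\beta=4\gamma-3$ and $\lambda\ge\lambda_1$. Then for every solution of (2), almost surely, the support of $u_t$ is unbounded above and below for all $t>0$.

**(c)** Suppose $\beta=0$ and $\gamma\ge\frac34$. Then for every $\lambda>0$ some solution of (2) satisfies $\mathbb P(u(t,x)>0)=1$ for all $t>0$ and $x\in\mathbb R$. This holds even if $u_0\equiv0$.

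In particular, **for the drift $\lambda\mathbf 1_{u>0}$, all solutions have the CSP if and only if $\gamma<\frac34$.**

Estimate (3) also improves the bound of [MW2] for their own equation:

- With $L$ fixed, it gives $\mathbb ER_t=O(1+t)$.
- With $L=2Ct/x$ and $x$ large, it bounds the tail by $e^{-x^2/(4Ct)}$ times a power of $x$.
- If $\kappa>0$, take $L=(\lambda_0/\lambda)^{1/\kappa}$. Borel–Cantelli gives $\limsup_{t\to\infty}R_t/t\le 2C(\lambda/\lambda_0)^{1/\kappa}$ almost surely. For the equation of [MW2], $\kappa=1$.

We do not decide the case $\beta=4\gamma-3>0$ with $\lambda_0<\lambda<\lambda_1$. Nor do we decide whether some solution has the CSP when $(\beta,\gamma)=(0,\frac34)$ and $\lambda<\lambda_1$.

Part (a) comes from a theorem that requires no regularity of the coefficients.

**Theorem 2.** Let $\beta\in[0,1)$ and $\gamma\in(0,1)$ satisfy $\beta\ge4\gamma-3$ and $(\beta,\gamma)\ne(0,\frac34)$. Let $u$ solve (1), where for some constants $K,\lambda,c,z_0>0$,
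$$|b|+|\sigma|\le K(\mathbf 1_{u>0}+u),\qquad\text{and}\qquad b\le\lambda u^\beta,\quad|\sigma|\ge cu^\gamma\quad\text{on }\{u\le z_0\}.\tag{4}$$
If $\beta=4\gamma-3$, assume also $\lambda\le\lambda_0c^4$. Suppose $u_0$ is bounded and vanishes on $[0,\infty)$. Then, with $C=C(\beta,\gamma,K,\lambda,c,z_0)$,
$$\mathbb P\big(u\not\equiv0\text{ on }[0,t]\times[x,\infty)\big)\le C(1+\|u_0\|_\infty)^8e^{Ct-x/C},\qquad t,x\ge0.$$

**Corollary 3.**

1. Under the coefficient hypotheses of Theorem 2, $u_0\equiv0$ implies $u\equiv0$.
2. Let $f$ be any Borel function of linear growth with $f(0)=0$. Every solution of $\partial_tu=\frac12\Delta u+f(u)+\sqrt u\,\dot W$ with compactly supported $u_0$ has the CSP, and $R_t=O(t)$ almost surely as $t\to\infty$.
3. Let $f$ be any bounded Borel function with $f(0)=f(1)=0$. Let $u$ be a $[0,1]$-valued solution of $\partial_tu=\frac12\Delta u+f(u)+\sqrt{u(1-u)}\,\dot W$, with $u_0=1$ near $-\infty$ and $u_0=0$ near $+\infty$. Then almost surely the interface $\{0<u_t<1\}$ is bounded for all $t$ and spreads at most linearly.

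The equation in item 3 was recently shown to be well posed for a large class of measurable drifts [KT].

### Method

As in [MW2], the task is to control the size of the set on which the drift acts. We average $u$ at spatial scale $r$, divide by a small multiple of $r^\alpha$, and truncate at $1$. The main observation, Lemma 4, is that the expected time integral of this quantity decreases when $r$ is halved, up to a drift error of order $\lambda r^\kappa$. A concave function $F$ takes the role that $1-e^{-y}$ has in Iscoe's method.

We repeatedly use scaling. The field $v(s,y)=H^{-1}u(L^2s,Ly)$ solves (1), for another white noise, with coefficients $L^2H^{-1}b$ and $L^{1/2}H^{-1}\sigma$. For (2) this gives
$$\partial_sv=\tfrac12\Delta v+av^\beta+\varepsilon v^\gamma\dot W,\qquad a=\lambda L^2H^{\beta-1},\quad \varepsilon=L^{1/2}H^{\gamma-1}.\tag{5}$$
Note that $\varepsilon^4=(a/\lambda)H^{4\gamma-3-\beta}$.

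## 2. A monotonicity inequality across scales

### Normalisation

In Theorem 2, rescale with $H\le z_0$ and $L=c^{-2}H^{2-2\gamma}$. Then (4) holds with $c=z_0=1$, a new $K$, and $\lambda$ replaced by $\lambda c^{-4}H^{\beta+3-4\gamma}$. For small $H$ this is at most $\lambda_0$.

If $\gamma<\frac12$, we may now replace $\gamma$ by $\frac12$, since $u^\gamma\ge u^{1/2}$ for $u\le1$. Accordingly we define $\lambda_0(\beta,\gamma)=\lambda_0(\beta,\frac12)$ in that case.

So, until Theorem 2 is proved, we assume:

**(N)** $\gamma\ge\frac12$, $\kappa\ge0$, $(\beta,\kappa)\neq(0,0)$, $u_0$ is bounded, and (4) holds with $c=z_0=1$ and $\lambda=\lambda_0$.

### Constants

Let $\theta=1/32$ and $\zeta=2^{-\alpha}\theta/4$. Choose $\delta=\delta(\gamma)\in(0,1]$ so that
$$\Lambda:=\frac{\delta^{-1/\alpha}}{8\alpha}\ge\zeta^{-2\gamma}.$$
Choose $r_0\in(0,\frac18]$ with $2e^{-1/r_0}\le\zeta$ and $2Kr_0^2\le\frac14$. Put
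$$r_j=2^{-j}r_0,\qquad h_j=\delta r_j^\alpha,\qquad \mu_j=\lambda_0r_j^2h_j^{\beta-1}\le\lambda_0\delta^{\beta-1}2^{-j\kappa},\qquad\rho=2^{\alpha\beta/2}.$$
Let $\Gamma=8\rho^2/(1-\rho^{-1})$ if $\beta>0$, and $\Gamma=8$ if $\beta=0$. Since $\kappa>0$ or $\rho>1$, we can fix $\lambda_0\in(0,1]$, depending only on $\beta$ and $\gamma$, so that
$$\sum_{i=0}^k\mu_i\rho^{i-k}\le\frac{\theta}{2\Gamma}\qquad\text{for all }k\ge0.\tag{6}$$
In particular $\mu_k\le\theta/(2\Gamma)\le\frac14$. Under (N), constants $C$ depend only on $\beta,\gamma,K$.

Define
$$\phi_j(z)=\frac{e^{-|z|/r_j}}{2r_j},\qquad Y_j(t,x)=\frac{\phi_j*u_t(x)}{h_j},\qquad B_j(t,x)=\phi_j*\Big(1\wedge\frac{u_t}{h_j}\Big)^\beta(x),$$
and
$$F(y)=\int_0^y(1-z^{2-2\gamma})_+\,dz.$$

**Lemma 4.** Fix $x\in\mathbb R$. Let $\tau$ be a bounded stopping time with $u\le1$ on $[0,\tau)\times[x-1,x+1]$. Put $n_j(x)=\mathbb E\int_0^\tau (1\wedge Y_j(t,x))\,dt$. Then
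$$n_{j+1}(x)+\tfrac\theta2r_j^2\,\mathbb EF(Y_j(\tau,x))\le n_j(x)+\mu_j\,\mathbb E\!\int_0^\tau\! B_j(t,x)\,dt+r_j^2Y_j(0,x).\tag{7}$$
If moreover $Y_j(t,x)<1$ for all $t<\tau$, then $n_j(x)$ on the right may be replaced by $\theta n_j(x)$.

*Proof.* Drop the argument $x$, and write $Y,B,r,h,\mu$ for $Y_j,B_j,r_j,h_j,\mu_j$. The kernels satisfy
$$\phi_j''=r^{-2}(\phi_j-\delta_0),\qquad\phi_j^2=\frac{\phi_{j+1}}{4r},\qquad\phi_{j+1}(z)=2e^{-|z|/r}\phi_j(z),$$
where $\delta_0$ is the Dirac mass. Test (1) against $\phi_j(x-\cdot)$. This is justified by approximation, since $u$ is continuous with bounded moments. We obtain
$$dY=\Big[\frac{Y-u(t,x)/h}{2r^2}+\frac{\phi_j*b}{h}\Big]dt+dM,\qquad d\langle M\rangle=\frac{\phi_{j+1}*\sigma^2}{4rh^2}\,dt,$$
with $M$ a square-integrable martingale.

Let $Z=h^{-1}\int_{x-1}^{x+1}\phi_{j+1}(x-y)u(t,y)\,dy$. For $t<\tau$, assumption (N) and Jensen's inequality (recall $2\gamma\ge1$) give
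$$\frac{d\langle M\rangle}{dt}\ge\frac{(hZ)^{2\gamma}}{4rh^2}=\frac{2\alpha\Lambda}{r^2}Z^{2\gamma}.$$

By considering the cases $u\le h$, $h<u\le1$ and $u>1$, we see that
$$b\le\lambda_0(u\wedge h)^\beta+(\lambda_0h^{\beta-1}+2K)u.$$
Therefore $r^2h^{-1}\phi_j*b\le\mu B+(\mu+2Kr^2)Y\le\mu B+\frac12Y$. So the drift of $Y$ is at most $r^{-2}(Y+\mu B)$.

The function $F$ is concave, with $F(y)\le y$ and $0\le F'(y)\le\mathbf 1_{y<1}$. Its derivative is absolutely continuous, and $F''(y)=-\alpha^{-1}y^{1-2\gamma}\mathbf 1_{0<y<1}$. The Itô–Tanaka and occupation formulas yield
$$r^2\mathbb EF(Y(\tau))+\Lambda\,\mathbb E\!\int_0^\tau\!\mathbf 1_{0<Y<1}Y^{1-2\gamma}Z^{2\gamma}dt\le r^2Y(0)+\mathbb E\!\int_0^\tau\!(Y\mathbf 1_{Y<1}+\mu B)\,dt.\tag{8}$$

The third kernel identity gives $Y_{j+1}\le2^\alpha(Z+2e^{-1/r}Y)\le2^\alpha(Z+\zeta Y)$. When $Y>0$ we have $Z\le\zeta Y+(\zeta Y)^{1-2\gamma}Z^{2\gamma}$, and hence
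$$Y_{j+1}\le\tfrac\theta2\big(Y+\Lambda Y^{1-2\gamma}Z^{2\gamma}\big).$$
When $Y=0$ we have $Y_{j+1}=0$. Combining this with (8),
$$\mathbb E\!\int_0^\tau\! Y_{j+1}\mathbf 1_{Y<1}dt+\tfrac\theta2r^2\mathbb EF(Y(\tau))\le\theta\,\mathbb E\!\int_0^\tau\! Y\mathbf 1_{Y<1}dt+\mu\,\mathbb E\!\int_0^\tau\! B\,dt+r^2Y(0).$$
This proves the second assertion. Adding $\mathbb E\int_0^\tau\mathbf 1_{Y\ge1}dt$ to both sides proves (7). ∎

## 3. A local estimate

The next bound is linear in $D$. This is what will allow a Gronwall argument.

**Proposition 5.** Assume (N), and that $u_0=0$ on $[-3,3]$. Let $S$ be a bounded stopping time with $u\le1$ on $[0,S)\times[-3,3]$. Then
$$\mathbb P\big(u\not\equiv0\text{ on }[0,S]\times[-1,1]\big)\le CD,$$
where
$$D=\int e^{-2|y|}u_0(y)\,dy+\mathbb E\int_0^S\!\!\int e^{-2|y|}(\mathbf 1_{u>0}+u)\,dy\,dt.$$

*Proof.* Put
$$w_j(x)=\exp\Big(-\frac{(|x|-1)_+}{2r_j}\Big),\qquad I_j=\{w_j\ge\theta\},\qquad\tau_j=\inf\{t\ge0:\max_{x\in I_j}Y_j(t,x)\ge1\}.$$
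Then $w_{j+1}=w_j^2$. Also $[-1,1]\subset I_j\subset[-2,2]$, because $r_0\le\frac18$.

Fix $J$, and let $\tau=S\wedge\tau_0\wedge\dots\wedge\tau_J$. Lemma 4 applies with this $\tau$ at every $x\in[-2,2]$. No constant below depends on $J$. For $k\ge j$ define
$$N_{j,k}=\int_{-2}^2w_jn_k\,dx,\qquad G_{j,k}=\mathbb E\int_0^\tau\!\!\int_{-2}^2w_jB_k\,dx\,dt,\qquad N_j^*=\sup_{k\ge j}\rho^{j-k}N_{j,k}.$$
Note that $N_j^*\le4\,\mathbb ES<\infty$.

Set $d_j=e^{-1/(2r_j)}D$, so that $\sum_{k\ge j}d_k\le2d_j$. For $|x|\le2$ and $|y|\ge3$ we have $e^{-|x-y|/r_k}\le e^{-1/r_k}e^{6-2|y|}$. Hence
$$r_k^2Y_k(0,x)\le Cd_k\qquad(|x|\le2).\tag{9}$$

**Step 1: bounding the drift term.** We claim that
$$G_{j,k}\le\Gamma\rho^{k-j}N_j^*+Cd_j\qquad(k\ge j).\tag{10}$$

Since $w_j(x)\le w_j(y)e^{|x-y|/(2r_k)}$, we have $\phi_k*w_j\le2w_j$. For $|y|\ge2$ we have $w_j(y)\le e^{-1/(2r_j)}e^{4-2|y|}$. Thus
$$G_{j,k}\le2\,\mathbb E\int_0^\tau\!\!\int_{-2}^2w_j\,(1\wedge u/h_k)^\beta\,dy\,dt+Cd_j.\tag{11}$$

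For $i\ge j$ and $|y|\le2$ we have $\phi_i*(w_j\mathbf 1_{[-2,2]})(y)\ge w_j(y)/4$. To see this, integrate over the interval of length $r_i$ that starts at $y$ and points toward the origin. By concavity, $1\wedge Y_i\ge\phi_i*(1\wedge u/h_i)$. Therefore
$$\mathbb E\int_0^\tau\!\!\int_{-2}^2w_j\,(1\wedge u/h_i)\,dy\,dt\le4N_{j,i}\le4\rho^{i-j}N_j^*.\tag{12}$$

If $\beta=0$, then $\rho=1$ and $1\wedge u/h_i\uparrow\mathbf 1_{u>0}$ as $i\to\infty$. So (11) and (12) give (10).

If $\beta>0$, use the inequality
$$(1\wedge z)^\beta\le\sum_{i\ge0}\rho^{2-2i}\,(1\wedge2^{i\alpha}z).$$
For $z>0$ it follows by keeping only the first term with $2^{i\alpha}z\ge1$. Take $z=u/h_k$, so that $2^{i\alpha}z=u/h_{k+i}$. Then (11) and (12) again give (10).

**Step 2: absorbing the drift term.** Integrate (7) against $w_j$ over $[-2,2]$, and sum over the scales $j,\dots,k-1$. By (9) and (10),
$$N_{j,k}\le N_{j,j}+\sum_{i=j}^{k-1}\mu_i\rho^{i-j}(\Gamma N_j^*+Cd_j)+Cd_j.$$
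Multiply by $\rho^{j-k}$ and use (6). This gives $N_j^*\le N_{j,j}+\frac12N_j^*+Cd_j$, so $N_j^*\le2N_{j,j}+Cd_j$. By (10) and (6),
$$\mu_jG_{j,j}\le\theta N_{j,j}+Cd_j.\tag{13}$$

**Step 3: contraction.** Let $j\le J$, and integrate (7) against $w_{j+1}$ over $[-2,2]$. On $I_j$, the second assertion of Lemma 4 supplies a factor $\theta$. Outside $I_j$, we have $w_{j+1}\le\theta w_j$. With (9) and (13) we get
$$N_{j+1,j+1}+\tfrac\theta2r_j^2\,\mathbb E\int_{-2}^2w_{j+1}F(Y_j(\tau,x))\,dx\le2\theta N_{j,j}+Cd_j.\tag{14}$$
Now $2\theta=\frac1{16}$ and $\sum_j16^jd_j\le CD$. Also $N_{0,0}\le\mathbb E\int_0^S\int_{-2}^2Y_0\,dx\,dt\le CD$. It follows that $N_{j,j}\le C16^{-j}D$ for $j\le J$. So the right side of (14) is at most $C16^{-j}D$.

**Step 4: conclusion.** On $\{\tau=\tau_j\}$ there is $x^*\in I_j$ with $Y_j(\tau,x^*)\ge1$. By the form of $\phi_j$, we have $Y_j(\tau,x)\ge e^{-1}$ whenever $|x-x^*|\le r_j$. So on this event the integral in (14) is at least $\theta^2r_jF(e^{-1})$. Consequently
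$$\mathbb P(\tau=\tau_j)\le Cr_j^{-3}16^{-j}D\le C2^{-j}D\qquad(j\le J).$$
Summing gives $\mathbb P(\min_{j\le J}\tau_j\le S)\le CD$. Letting $J\to\infty$, we get $\mathbb P(\tau_j\le S\text{ for some }j)\le CD$.

Finally, suppose $u(t,x)>0$ for some $t\le S$ and $|x|\le1$. By continuity $Y_j(t,x)\to\infty$, so $\tau_j\le S$ for large $j$. ∎

## 4. Compact support

Let $\psi(z)=\mathbf 1_{z>0}+z^8$. The next lemma is an application of the factorization method of [DKZ].

**Lemma 6.** Assume (N), and let $Q=[0,t]\times[x-3,x+3]$. Then
$$\mathbb E\sup_Qu^8\le C\sup_{(s,y)\in Q}(P_su_0(y))^8+C\int_0^te^{C(t-s)}\!\int e^{-2|y-x|}\,\mathbb E\psi(u(s,y))\,dy\,ds.$$

*Proof.* Write $\|f\|^8=\int e^{-2|y-x|}|f(y)|^8dy$. We have $p_s(z)\le s^{-1/2}e^{2s-2|z|}$. By Jensen's inequality, $|P_sf(y)|\le Cs^{-1/16}e^s\|f\|$ for $|y-x|\le3$.

By the stochastic Fubini theorem, the stochastic convolution in the mild form equals $\frac{\sin(\pi/5)}\pi\int_0^s(s-r)^{-4/5}P_{s-r}U_r\,dr$, where
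$$U_s(y)=\int_0^s\!\!\int(s-r)^{-1/5}p_{s-r}(y-z)\,\sigma(r,z)\,W(dr,dz).$$
Since $(\frac45+\frac1{16})\cdot\frac87<1$, Hölder's inequality gives
$$\sup_{(s,y)\in Q}|u(s,y)-P_su_0(y)|^8\le C\int_0^te^{C(t-s)}\big(\|b_s\|^8+\|U_s\|^8\big)\,ds.$$

The Burkholder–Davis–Gundy inequality and the identity $p_s^2=(4\pi s)^{-1/2}p_{s/2}$ give
$$\mathbb E|U_s(y)|^8\le C\,\mathbb E\Big(\int_0^s(s-r)^{-9/10}P_{(s-r)/2}(\sigma_r^2)(y)\,dr\Big)^4.$$
Apply Jensen's inequality with the measure $(s-r)^{-9/10}e^{-(s-r)}dr$, whose mass is bounded in $s$. Then integrate in $y$, using $P_se^{-2|\cdot|}\le2e^{2s}e^{-2|\cdot|}$. This yields
$$\mathbb E\|U_s\|^8\le C\int_0^s(s-r)^{-9/10}e^{4(s-r)}\,\mathbb E\|\sigma_r\|^8\,dr.$$
Since $|b|^8+|\sigma|^8\le C\psi(u)$, Fubini's theorem finishes the proof. ∎

**Proof of Theorem 2.** We may assume (N). Put $M_0=(1+\|u_0\|_\infty)^8$ and
$$q(t,x)=\mathbb P\big(u\not\equiv0\text{ on }[0,t]\times[x-1,x+1]\big)+\mathbb E\sup_{[0,t]\times[x-3,x+3]}u^8.$$
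By Lemma 6 and the moment bounds, $q$ is bounded on $[0,T]\times\mathbb R$ for every $T$. Also $\mathbb E\psi(u(t,x))\le q(t,x)$. We claim that
$$q(t,x)\le CM_0e^{t-x}+C\int_0^te^{C(t-s)}\!\int e^{-2|y-x|}q(s,y)\,dy\,ds.\tag{15}$$

For the second term of $q$ this follows from Lemma 6, because
$$(P_su_0(y))^8\le M_0P_s\mathbf 1_{(-\infty,0]}(y)\le M_0e^{s/2-y}.$$
For $x<3$, the first term of $q$ is at most $e^{3-x}$. For $x\ge3$, apply Proposition 5 centred at $x$, with
$$S=t\wedge\inf\{s:\max_{|y-x|\le3}u(s,y)\ge1\}.$$
Here $\mathbb P(S<t)$ is at most the second term of $q$. Moreover $\mathbf 1_{u>0}+u\le2\psi(u)$ and $\int e^{-2|y-x|}u_0\,dy\le M_0e^{-x}$. This proves (15).

For $\eta>0$ we have $\int e^{-2|y-x|}(e^{-y}+\eta)\,dy\le2(e^{-x}+\eta)$. Apply Gronwall's lemma to the locally bounded function $e^{-Ct}\sup_xq(t,x)/(e^{-x}+\eta)$, and let $\eta\downarrow0$. We obtain $q(t,x)\le CM_0e^{Ct-x}$, with a larger $C$. Summing over $x,x+1,x+2,\dots$ gives
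$$\mathbb P\big(u\not\equiv0\text{ on }[0,t]\times[x,\infty)\big)\le CM_0e^{Ct-x}.\tag{16}$$
Undoing the normalisation proves the theorem. ∎

**Proof of Theorem 1(a).** Take $H=L^\alpha$ in (5). Then $\varepsilon=1$ and $a=\lambda L^\kappa\le\lambda_0\le1$. So $v$ satisfies (N) with $K=2$ and exponent $\gamma\vee\frac12$. Apply (16) to a translate of $v$ and to a translate of its reflection. This gives (3). ∎

**Proof of Corollary 3.** For item 1, apply Theorem 2 to all translates of $u$. For item 2, apply it with $(\beta,\gamma)=(0,\frac12)$ to translates of $u(t,x)$ and $u(t,-x)$. For item 3, apply it with the same exponents and $z_0=\frac12$ to translates of $u(t,x)$ and $1-u(t,-x)$. Linear growth follows by Borel–Cantelli at integer times. ∎

## 5. Instantaneous propagation

Equation (2) is equivalent to a martingale problem on a Polish path space. Hence, conditionally on the past at a finite stopping time, the shifted process is again a solution. The same is true for the equation with constant drift. This does not require uniqueness.

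We start with a second-moment bound that is uniform in the initial condition. Bounds of this type are familiar from [CD].

**Lemma 7.** Let $v$ solve (1) with $|b|\le A(1+v)$ and $|\sigma|\le\varepsilon(1+v)$, where $\varepsilon\le\frac13$. Put
$$M_s^{t,x}=\int_0^s\!\!\int p_{t-r}(x-y)\,\sigma(r,y)\,W(dr,dy).$$
Then, for $t\le2$ and with $\|\cdot\|_2$ the $L^2(\mathbb P)$ norm,
$$\|1+v(t,x)\|_2\le2e^{4A}(1+P_tv_0(x)),\qquad\Big\|\sup_{s\le t}|M_s^{t,x}|\Big\|_2\le6e^{4A}\varepsilon\,(1+P_tv_0(x)).$$

*Proof.* Fix $\eta>0$. Let $g_t=P_t(1+v_0+\eta\cosh)$ and
$$\Phi(t)=\sup_{s\le t,\,x}\frac{\|1+v(s,x)\|_2}{g_s(x)}.$$
This is finite by the moment bounds. The formula for the Brownian bridge density shows that
$$p_{t-s}(x-y)\,p_s(y-z)\le\sqrt{\frac t{2\pi s(t-s)}}\;p_t(x-z).$$
Hence $p_{t-s}(x-y)g_s(y)\le\sqrt{t/(2\pi s(t-s))}\,g_t(x)$, and so
$$\int_0^t\!\!\int p_{t-s}(x-y)^2g_s(y)^2\,dy\,ds\le\sqrt{\pi t/2}\;g_t(x)^2.$$
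For $t\le2$ it follows that $\|M^{t,x}_t\|_2\le\frac32\varepsilon\,\Phi(t)g_t(x)$. The mild form now gives
$$\Phi(t)\le1+A\int_0^t\Phi(s)\,ds+\tfrac12\Phi(t).$$
Thus $\Phi(2)\le2e^{4A}$. Let $\eta\downarrow0$ and use Doob's inequality. ∎

Fix the absolute constants
$$c_1=\min\{p_t(z):\tfrac14\le t\le2,\ |z|\le2\},\qquad c_0=c_1/4,\qquad A=96/c_1^2.$$

**Lemma 8.** Let $v$ solve the equation in (5) with $0\le a\le A$, $\varepsilon\le\frac13$ and $\int_0^1v_0\ge1$. There is an absolute constant $C_*$ such that, with probability at least $1-C_*\varepsilon^2$,
$$P_{2-s}v_s(0)>c_0\ \text{ for all }s\le1,\qquad\text{and}\qquad\int_1^2v_1\ge c_0+3a/A.\tag{17}$$

*Proof.* For $(t,x)\in[\frac14,2]\times[0,2]$ we have $P_tv_0(x)\ge c_1$. By Lemma 7 and Chebyshev's inequality, the event
$$E_{t,x}=\Big\{\sup_{s\le t}|M_s^{t,x}|\le\tfrac12P_tv_0(x)\Big\}$$
fails with probability at most an absolute constant times $\varepsilon^2$. On $E_{t,x}$, for $s\le t$,
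$$P_{t-s}v_s(x)\ge\frac{c_1}2+a\int_0^sP_{t-r}(v_r^\beta)(x)\,dr.\tag{18}$$

By Fubini's theorem and Markov's inequality, the following all hold with probability at least $1-C_*\varepsilon^2$:

- $E_{2,0}$;
- $E_{t,x}$ for at least half, in measure, of the points $(t,x)\in[\frac14,\frac12]\times[1,2]$;
- $E_{1,x}$ for at least half of the points $x\in[1,2]$.

The first gives the first part of (17). The second gives $v^\beta\ge c_1/2$ on a subset of $[\frac14,\frac12]\times[1,2]$ of area at least $\frac18$. By the third and (18), $v(1,x)\ge c_1/2+ac_1^2/16$ on half of $[1,2]$. This gives the second part of (17). ∎

**Proof of Theorem 1(b).** We follow a small lump of mass to the right. Lemma 8 is a block estimate in the spirit of [MT]. In place of a percolation comparison, we change scale whenever a block fails.

**Step 1: states.** Fix a small $\ell>0$. Define $m_\ell$ by $\lambda\ell^{3-\beta}m_\ell^{\beta-1}=A$, and put
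$$L(m)=\ell\min\{1,(m/m_\ell)^{(1-\beta)/(3-\beta)}\},\qquad m>0.$$
Call $(x,m)$ a *state at time $t$* if $\int_x^{x+L(m)}u_t\ge m$.

Given such a state, put $L=L(m)$, $H=m/L$ and $v(s,y)=H^{-1}u(t+L^2s,x+Ly)$. Then $\int_0^1v_0\ge1$. Also $v$ solves (5) with $a\le A$, and $a=A$ if $m\le m_\ell$.

By (5), $\varepsilon$ is nondecreasing in $m$ for $m\le m_\ell$ and decreasing for $m\ge m_\ell$. Hence
$$\varepsilon^4\le\frac A\lambda H_\ell^{4\gamma-3-\beta},\qquad H_\ell:=\frac{m_\ell}\ell=\Big(\frac{\lambda\ell^2}A\Big)^{1/(1-\beta)}.\tag{19}$$

Let $\chi(z)=z$ for $z\ge1$, and $\chi(z)=z^2/4$ for $0<z<1$. We use the following fact.

**(∗)** If $\int_y^{y+L(m)}u_t\ge zm$, then $(x',\chi(z)m)$ is a state at time $t$ for some $x'\ge y$.

For $z\ge1$ this holds because $L$ is nondecreasing. For $z<1$ we have $L(z^2m/4)\ge\frac z2L(m)$. So $[y,y+L(m)]$ is covered by at most $4/z$ consecutive intervals of length $L(z^2m/4)$. One of them has mass at least $z^2m/4$.

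**Step 2: one move.** Put $\Theta=1+\log(4/c_0^2)$. Define the potential of a state by
$$V(x,m)=\Theta x/\ell+\log m.$$
From a state at time $t$, run $v$ until $s^*=1\wedge\inf\{s:P_{2-s}v_s(0)\le c_0\}$. Call the move a *success* if (17) holds, and a *failure* otherwise. This is determined by time $s^*$.

After a success, we choose the next state by applying (∗) with $y=x+L$.

- If $m<m_\ell$, take $z=3$. Both $V$ and $\log m$ increase by at least $1$.
- If $m\ge m_\ell$, take $z=c_0$. Since $L=\ell$, the potential increases by at least $\Theta+\log(c_0^2/4)=1$.

Whatever the outcome, for each $s\le s^*$ we have $\int e^{-y^2/4}v_s(y)\,dy\ge P_{2-s}v_s(0)\ge c_0$. Choose an absolute $c_2\in(0,1)$ with
$$c_2\sum_{k\in\mathbb Z}e^{\Theta|k|}\max_{y\in[k,k+1]}e^{-y^2/4}<c_0.$$
Then $\int_k^{k+1}v_s\ge c_2e^{\Theta|k|}$ for some integer $k$. By (∗) there is a state $(x',m')$ at time $t+L^2s$ with $x'\ge x-|k|\ell$ and $m'\ge\frac14c_2^2e^{\Theta|k|}m$. With $C_2=\log(4/c_2^2)$, this state satisfies
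$$V(x',m')\ge V(x,m)-C_2,\qquad\log m'\ge\log m-C_2.\tag{20}$$
After a failure, we take this state at $s=s^*$ as the next one. All choices are made from countable lists, so they can be made measurably.

**Step 3: iteration.** Choose an absolute $\varepsilon_0\in(0,\frac13]$ with
$$e^{-1}+C_*\varepsilon_0^2e^{C_2}\le e^{-1/2},$$
and set $\lambda_1=A\varepsilon_0^{-4}$. Under either hypothesis of (b), (19) gives $\varepsilon\le\varepsilon_0$ for all states, once $\ell$ is small.

Fix $x_0$ with $u_0(x_0)>0$. Since $H_\ell\to0$, the pair $(x_0,m_\ell)$ is a state at time $0$ for small $\ell$. Its potential is at least $-C/\ell$. In the rest of this proof, $C$ is independent of $\ell$.

Iterating Step 2 gives stopping times $t_n$ with $t_0=0$ and $t_{n+1}-t_n\le\ell^2$. It also gives states at these times, with masses $m^{(n)}$ and potentials $V_n$. By Lemma 8 and the choice of $\varepsilon_0$, the process $\exp(V_0-V_n+n/2)$ is a nonnegative supermartingale. So, with probability at least $1-e^{-1/\ell}$,
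$$V_n\ge V_0+n/2-1/\ell\qquad\text{for all }n.\tag{21}$$

We check that $t_n\to\infty$ almost surely. Fix $k$, and consider $e^{(n-k)/2}m^{(k)}/m^{(n)}$ for $n\ge k$, stopped at the first such $n$ with $m^{(n)}\ge m_\ell$. This is also a nonnegative supermartingale, so it is almost surely bounded. If it were never stopped, it would tend to infinity. Thus $m^{(n)}\ge m_\ell$ infinitely often. By the conditional Borel–Cantelli lemma, infinitely many of these moves succeed, and each such success lasts for time $\ell^2$.

**Step 4: conclusion.** Any state at time $t$ satisfies $\int e^{\Theta y/\ell}u_t(y)\,dy\ge e^{V}$. If $t\in[t_n,t_{n+1}]$, then $n+1\ge t/\ell^2$. So, by (20), on the event (21),
$$\log\int e^{\Theta y/\ell}u_t(y)\,dy\ge\frac t{2\ell^2}-\frac C\ell\qquad\text{for all }t\ge0.\tag{22}$$
By Borel–Cantelli, almost surely (22) holds with $\ell=1/N$ for all large integers $N$.

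Suppose that $u_t$ vanished on $[R,\infty)$ for some $t>0$ and some $R$. Then the left side of (22) would be at most
$$\Theta NR+\log\int_{-\infty}^Re^{y-R}u_t(y)\,dy,$$
where the integral is finite. The right side of (22) is $tN^2/2-CN$, which is a contradiction for large $N$. So the support of $u_t$ is unbounded above for every $t>0$. By reflection it is also unbounded below. ∎

**Proof of Theorem 1(c).** Let $u$ be a solution, started from $u_0$, of the equation with constant drift,
$$\partial_tu=\tfrac12\Delta u+\lambda+u^\gamma\dot W.$$
It exists by [S]. Fix $t>0$ and $x\in\mathbb R$. For small $L$ put $H=81L^2\le1$ and
$$v(s,y)=H^{-1}u(t-L^2+L^2s,\,x+Ly).$$
Condition on $\mathcal F_{t-L^2}$. Then $v$ has constant drift $a=\lambda/81$ and noise coefficient $\varepsilon v^\gamma$, with $\varepsilon^4=H^{4\gamma-3}/81\le3^{-4}$.

The conditional mean of $v(1,0)$ is $P_1v_0(0)+a\ge(a\wedge1)(1+P_1v_0(0))$. Lemma 7, with $a$ in place of $A$, and the Cauchy–Schwarz inequality give
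$$\mathbb P\big(u(t,x)>0\mid\mathcal F_{t-L^2}\big)\ge\tfrac14(a\wedge1)^2e^{-8a}>0.$$
The bound does not depend on $L$.

By continuity, $u(t,x)$ is $\mathcal F_{t-}$-measurable. By Lévy's zero–one law, the left side converges to $\mathbf 1_{u(t,x)>0}$ along a sequence $L\downarrow0$. Hence $u(t,x)>0$ almost surely. By Fubini's theorem, almost surely $\lambda\mathbf 1_{u>0}=\lambda$ almost everywhere. So $u$ solves (2) with $\beta=0$. ∎
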